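# Thresholds in bidding games with charging: a proof in two lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Avni, Goharshady, Henzinger and Mallik (CONCUR 2024) says that taxman bidding games with charging have threshold budgets for reachability, safety, Büchi and co-Büchi objectives. We prove this from two short lemmas. The existence proof uses no finite-horizon games, limits or continuity, and it cites no fixed-point or determinacy theorem. It covers all parity objectives at no extra cost and gives fixed-point formulas for the thresholds. We also show that the original Büchi theorem's formula for the threshold, a limit of bounded-visit thresholds, is false. The original Büchi existence proof relies on that formula, so our proof repairs it as well.

## 1. The theorem

### The game

We use the model of [1]. An *arena* is a finite directed graph $(V,E)$ in which every vertex has a successor, together with charges $R_1,R_2:V\to\mathbb R_{\ge0}$. Put $N=1+R_1+R_2$. Fix a tax rate $\tau\in[0,1]$. Richman bidding is the case $\tau=0$, and poorman bidding is $\tau=1$.

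In the *configuration* $(v,x)\in V\times[0,1]$, the token is at $v$, Player 1 (he) has budget $x_1=x$, and Player 2 (she) has budget $x_2=1-x$. A round has three stages.

1. Player $i$'s budget is charged to $y_i=(x_i+R_i(v))/N(v)$.
2. Simultaneously, each player $i$ names a bid in $[0,y_i]$ and a successor of $v$. The token moves to the successor named by the higher bidder.
3. If the winning bid is $\beta$, then $y_i$ becomes
$$\frac{y_i-\beta}{1-\tau\beta}\quad\text{for the winner},\qquad \frac{y_i+(1-\tau)\beta}{1-\tau\beta}\quad\text{for the loser}.$$

Ties go to a fixed player, who may be either one. In the degenerate case $\tau\beta=1$, any fixed convention for the new budgets will do. Strategies may depend on the history. A player *wins from* a configuration if that player has a strategy that wins every resulting play.

Player 1's objective may be to visit a set $T$ (reachability), to visit a set $B$ infinitely often (Büchi), or the complement of one of these (safety, co-Büchi). In a *parity* objective, vertices have priorities in $\mathbb N$, and he needs the highest priority seen infinitely often to be even. Player 2 has the complementary objective.

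### Thresholds

For $f\in[0,1]^V$, say that $(v,x)$ is *above* $f$ if $x>f(v)$, and *below* $f$ if $x<f(v)$. A function $\theta\in[0,1]^V$ is a *threshold* if Player 1 wins from every configuration above $\theta$ and Player 2 wins from every configuration below $\theta$.

The players cannot both win from the same configuration, so a threshold is unique. In the notation of [1], $\theta$ is a threshold exactly when $\mathit{Th}_1=\theta$ and $\mathit{Th}_2=1-\theta$.

Given $f\in[0,1]^V$ and $v\in V$, let $m$ and $M$ be the minimum and maximum of $f$ on the successors of $v$. Put
$$D=2-\tau+\tau(M-m)\in[1,2],\qquad p=\frac{(1-\tau)m+M}{D},$$
$$A_if(v)=\min\bigl(1,\ \max(0,\ N(v)p-R_i(v))\bigr).$$
These are the operators $\mathit{Av}_i$ of [1]. We write $A=A_1$.

For $T\subseteq V$ and $h\in[0,1]^T$, define $F_h:[0,1]^V\to[0,1]^V$ by
$$F_h(f)=h\ \text{ on }T,\qquad F_h(f)=Af\ \text{ on }V\setminus T .$$
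Functions are ordered pointwise.

**Theorem.** *The following hold for every arena and every $\tau\in[0,1]$.*

**(a)** *Every reachability, safety, Büchi and co-Büchi objective has a threshold. So does every parity objective.*

**(b)** *Each $F_h$ has a greatest fixed point $\rho(h)$, and $\rho(h)=\lim_n F_h^n(\mathbf 1)$. The threshold for reaching $T$ is $\rho(0)$, where $0$ is the zero function on $T$.*

**(c)** *The map $\Phi(h)=(A\rho(h))|_B$ on $[0,1]^B$ has a least fixed point $t$. The threshold for visiting $B$ infinitely often is $\rho(t)$.*

The formulas for safety and co-Büchi follow by exchanging the players.

### Previous work

Without charging, thresholds are due to Lazarus et al. [2] for reachability, and to Avni, Henzinger and coauthors [3, 4] for parity. Avni and Sadhukhan [5] treat parity under discrete bidding. They use "frugal" objectives, in which a target must be reached with a prescribed budget. More recently, Asadi et al. [6] treat parity for Richman games with turn-based vertices but no charging, and Brice et al. [7] treat multiplayer games with a bounded horizon.

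For infinite-duration games with charging, the only earlier proof I know is the original one [1, §§3–4]. It has four stages:

1. Solve bounded-horizon reachability by induction on the horizon.
2. Prove monotonicity by computing partial derivatives, and pass to a limit using Kleene's theorem.
3. Repeat these stages for frugal reachability.
4. Solve the games "visit $B$ at least $k$ times" by a further induction, and pass to a second limit.

Parity, Rabin and Streett objectives are left open there.

### What is new

**A simpler proof.** We keep only the one-round calculation from stage 1, which goes back to [2] and is proved below as Lemma 1. Everything else in the existence proof is replaced by a single argument, Lemma 2, which handles all the objectives in (a). The extension to parity with charging is, to my knowledge, also new.

**A correction.** Part (a) contains the existence claims of the reachability and Büchi theorems of [1]. Part (b) contains the rest of its reachability theorem [1, §3.2]. Its Büchi theorem [1, §4.3] further asserts that the threshold equals $\rho(\lim_k\Phi^k(0))$. We do not prove that clause, because it is false for every $\tau$ (Section 4). Part (c) is the correct formula, and has the nested least/greatest form that [1, §4.4] intends.

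The method of Lemma 2 is adapted from turn-based parity games. Zielonka [8] inducts on priorities and argues on the complement of one player's winning region. Making the vertices of dominant priority terminal appears in the unfolding method of Fischer, Grädel and Kaiser [9] and in Haddad's proof [10]. Fijalkow [11] gives a set-valued analogue of the fixed-point step. We use no result from these papers.

## 2. Existence of thresholds

We first record the symmetry between the players. Replacing $f$ by $1-f$ replaces $(m,M)$ by $(1-M,1-m)$. This leaves $D$ unchanged and replaces $p$ by $1-p$. Since $N(1-p)-R_2=1-(Np-R_1)$, we get
$$A_2(1-f)=1-Af. \tag{1}$$
Thus exchanging the players simply exchanges "above" and "below".

**Lemma 1 (one round).** *From a configuration above $Af$, Player 1 can force the next configuration to be above $f$. From a configuration below $Af$, Player 2 can force it to be below $f$.*

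*Proof.* By (1), it suffices to treat Player 1. Let $x>Af(v)$ and put $b=(M-m)/D\ge0$. Then $1-\tau b=(2-\tau)/D>0$, and
$$p-b=m(1-\tau b),\qquad p+(1-\tau)b=M(1-\tau b).$$
Since $Af(v)<x\le1$, we have $N(v)p-R_1(v)<x$, that is, $y_1>p$. As $p\ge b$, he can afford to bid $b$. He does so, and names a successor where $f=m$.

If he wins the bidding, his budget becomes $(y_1-b)/(1-\tau b)>m$. If he loses to a bid $\beta$, then $b\le\beta\le y_2<1$, and his budget becomes
$$\frac{y_1+(1-\tau)\beta}{1-\tau\beta}\ \ge\ \frac{y_1+(1-\tau)b}{1-\tau b}\ >\ M .$$
In both cases the next configuration is above $f$. ∎

An *exit game* is a parity bidding game in which some vertices are *exits*, each with a *price* in $[0,1]$. Play stops at the first configuration $(v,x)$ whose vertex is an exit, which may be the initial configuration. Player 1 then wins if $x$ exceeds the price, Player 2 wins if $x$ is less than the price, and neither wins if they are equal. Plays that never stop are decided by the parity condition.

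Thresholds of exit games are defined as before. Note that deleting finitely many initial rounds of a play does not change its outcome.

**Lemma 2 (removing exits).** *Let $G$ be an exit game. Let $Z$ be a set of non-exit vertices such that Player 1 wins every play of $G$ that visits $Z$ infinitely often. For $h\in[0,1]^Z$, let $G_h$ be $G$ with the vertices of $Z$ made into additional exits with prices $h$. Suppose that every $G_h$ has a threshold $\theta_h$.*

*Then $G$ has a threshold. It equals $\theta_t$, where $t$ is the least fixed point of $\Phi(h)=(A\theta_h)|_Z$.*

*If instead Player 2 wins every play that visits $Z$ infinitely often, the same holds with "greatest" in place of "least".*

*Proof.* By symmetry, it suffices to prove the first version.

**Step 1. If $\Phi(h)\le h$, then Player 1 wins $G$ above $\theta_h$.**

He follows a winning strategy for $G_h$. If the play reaches a configuration $(z,x)$ with $z\in Z$, then $x>h(z)\ge A\theta_h(z)$. He uses Lemma 1 for one round to get above $\theta_h$, and restarts.

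If he restarts infinitely often, the play visits $Z$ infinitely often, so he wins. Otherwise the play from his last start avoids $Z$ and follows a winning strategy for $G_h$, so again he wins.

**Step 2. There is a $t$ such that Player 2 wins $G$ below $\theta_t$ and $\Phi(t)\le t$.**

For $z\in Z$, define
$$t(z)=\max\{s\in[0,1]:\ \text{Player 2 wins $G$ from $(z,x)$ for all }x\in[0,s)\}.$$
The maximum exists because the set contains $0$ and contains its supremum.

Below $\theta_t$, she follows a winning strategy for $G_t$. If the play avoids $Z$, she wins. If it reaches $(z,x)$ with $z\in Z$, then $x<t(z)$, and she switches to a winning strategy for $G$. So she wins $G$ below $\theta_t$.

By Lemma 1, she therefore also wins $G$ from $(z,x)$ whenever $z\in Z$ and $x<A\theta_t(z)$. The maximality of $t(z)$ gives $\Phi(t)\le t$.

Steps 1 and 2 show that $\theta_t$ is the threshold of $G$. The last step is needed only for the formula.

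**Step 3. $t$ is the least fixed point of $\Phi$.**

Suppose $\Phi(h)\le h$. By Lemma 1 and Step 1, Player 1 wins $G$ from $(z,x)$ whenever $z\in Z$ and $x>\Phi(h)(z)$. Player 2 wins from $(z,x)$ whenever $x<t(z)$. They cannot both win, so
$$t\le\Phi(h)\le h.$$
Taking $h=t$ gives $\Phi(t)=t$. Taking $h$ to be any fixed point gives $t\le h$. ∎

**Proof of Theorem (a).** We show that every exit game has a threshold, by induction on the number of non-exit vertices. If there are none, the prices form a threshold. Otherwise, let $Z$ consist of the non-exit vertices whose priority is highest among non-exits. All plays that visit $Z$ infinitely often have the same winner, and every $G_h$ has fewer non-exits. So Lemma 2 applies.

Parity games, which include Büchi and co-Büchi games, are exit games without exits.

For reachability, make the vertices of $T$ exits with price $0$, and give all vertices priority $1$. A play won by Player 1 visits $T$. A play won by Player 2 avoids $T$, because $x<0$ is impossible. So the threshold of this exit game is the threshold for reaching $T$. Safety follows by exchanging the players. ∎

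## 3. The formulas

**Proof of Theorem (b).** Consider the exit game with exits $T$ and prices $h$ in which Player 2 wins all infinite plays. Apply the second version of Lemma 2 with $Z=V\setminus T$.

Once $Z$ has prices $k$, every vertex is an exit. The threshold is then the function $h\cup k$ that equals $h$ on $T$ and $k$ on $Z$. The fixed-point equation of the lemma is $k=(A(h\cup k))|_Z$, which says that $h\cup k$ is a fixed point of $F_h$. Hence $F_h$ has a greatest fixed point $\rho(h)$, and $\rho(h)$ is the threshold of this exit game. The case $h=0$ is reachability.

For the limit formula, note that $A$ is continuous, since $D\ge1$. It is also monotone. Indeed, suppose $f\le g$ and $Ag(v)<x<Af(v)$. Playing the two actions given by Lemma 1 against each other from $(v,x)$ would lead to a configuration both above $g$ and below $f$, which is impossible.

By monotonicity, the sequence $F_h^n(\mathbf 1)$ is nonincreasing and dominates every fixed point of $F_h$. By continuity, its limit is a fixed point. So the limit is $\rho(h)$. ∎

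Since $A\mathbf 1=\mathbf 1$, the function $f_1(\cdot,n)$ of [1] is $F_0^{n+1}(\mathbf 1)$. By (1), its function $f_2(\cdot,n)$ is $1-f_1(\cdot,n)$. So (b) gives exactly the identities $\mathit{Th}_i=\lim_n f_i(\cdot,n)$ of [1, §3.2].

The frugal-reachability game of [1] is the exit game above with drawn plays awarded to Player 2. Its threshold is therefore also $\rho(h)$.

**Proof of Theorem (c).** Give priority $2$ to $B$ and priority $1$ to all other vertices. Apply Lemma 2 with $Z=B$. Player 2 wins all infinite plays of $G_h$, so $\theta_h=\rho(h)$ by the preceding proof. ∎

**Remark ($\omega$-regular objectives).** Every $\omega$-regular subset of $V^\omega$ is recognized by a finite deterministic parity automaton [12]. Take the product of the arena with this automaton, and give $(v,q)$ the charges of $v$ and the priority of $q$. The automaton's state is determined by the history, so plays and strategies of the two games correspond. By (a), thresholds exist for all $\omega$-regular objectives, including Rabin and Streett.

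## 4. The bounded-visit formula is false

This section is not part of the proof of the Theorem. It shows why (c) must differ from the formula in [1].

Let $\Phi$ and $t$ be as in (c), and put $h_1=0$ and $h_{k+1}=\Phi(h_k)$. By the limit formula in (b), $\rho$ is monotone, and hence so is $\Phi$. Thus $h_k$ increases to a limit $h_\infty\le t$.

In our notation, the definitions in [1, §§4.2–4.3] read
$$g_1(\cdot,k)=\rho(h_k),\qquad g_1^*=\rho(h_\infty).$$
It is claimed there that $g_1^*$ is the Büchi threshold $\theta$. By (c), we always have $g_1^*\le\theta$, with equality if and only if $\Phi(h_\infty)=h_\infty$. This condition can fail.

**Proposition.** *Take the path $v_0\to v_1\to v_2\to v_3$ and add self-loops at $v_1$, $v_2$ and $v_3$. Let $B=\{v_0,v_2\}$ and $R_1(v_1)=2$, and let all other charges be $0$. For every $\tau\in[0,1]$,*
$$g_1^*(v_0)=0\qquad\text{but}\qquad\theta(v_0)=1.$$

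The idea is that, by waiting at $v_1$, Player 1 can save enough for any finite number of visits to $v_2$, but never for infinitely many.

*Proof.* Put $q_k=1-\rho(h_k)$. By (1),
$$q_1=1\ \text{ on }B,\qquad q_{k+1}=A_2q_k\ \text{ on }B,\qquad q_k=A_2q_k\ \text{ on }V\setminus B.$$
We use the bound $p\ge M/2$, which holds because $D\le2$.

- At $v_2$, it gives $q_{k+1}(v_2)\ge q_k(v_2)/2$. So $q_k(v_2)>0$ for all $k$.
- At $v_1$, it gives $q_k(v_1)\ge\min(1,3M/2)$, where $M=\max(q_k(v_1),q_k(v_2))>0$. Since $3M/2>q_k(v_1)$, this forces $q_k(v_1)=1$.
- At $v_0$, we then have $q_{k+1}(v_0)=q_k(v_1)=1$.

Hence $h_k(v_0)=0$ for all $k$, and $g_1^*(v_0)=0$.

On the other hand, Player 2 wins from $v_0$ with any positive budget. At $v_0$ and $v_1$ she bids $0$, which keeps her budget positive. If the token stays at $v_1$ forever, she wins.

At $v_2$ she bids her whole budget $y$ and names $v_3$. Each time she loses the bidding, her budget becomes at least
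$$\frac{(2-\tau)y}{1-\tau y}\ \ge\ y+y^2,$$
because $(1+y)(1-\tau y)\le1+(1-\tau)y\le2-\tau$. Her budget cannot exceed $1$, so she loses only finitely many biddings at $v_2$. The token therefore reaches $v_3$ and never visits $B$ again. Thus $\theta(v_0)=1$. ∎

The step that fails in [1, §4.3] is the assertion that, at a vertex of $B$, Player 1 can bid so as to stay above $g_1^*$. This requires $\Phi(h_\infty)\le h_\infty$, which does not follow by taking limits, because $\rho$ need not be continuous along increasing sequences. Step 2 of Lemma 2 avoids the problem by reading the prices directly from Player 2's winning configurations.
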